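# Power variations of rough stochastic equations: a central limit theorem for every Hurst index below 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a functional stable central limit theorem, at rate $\sqrt n$, for power variations of stochastic Volterra equations and of stochastic heat equations with multiplicative noise. It holds for every roughness index $H\in(0,1/2)$ and every power $p>0$, after subtracting $\lfloor 1/(4H)\rfloor$ local counterterms. Consequences include Chong's conjecture that the usual central limit theorem fails for Riesz noise of order $\alpha\in(1,2)$, a central limit theorem for the quartic variation of the KPZ equation, and a bias-free central limit theorem for the quadratic variation of rough Heston type processes at every $H$.

## 1. Introduction

Motivated by rough volatility, Liu and Wang [15] ask when the power variations of a process rougher than a semimartingale obey a limit theorem. The difficulty is that the volatility is then as rough as the process. Freezing it over a step of length $1/n$ costs $n^{-H}$, far more than the Gaussian fluctuation $n^{-1/2}$.

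**Previous results.**

* The central limit theorems (CLTs) of [2, 5, 9] require a volatility with Hölder exponent essentially $1/2$ or more. For latent rough volatility, [7] treats quadratic functionals at a slower rate.
* Building on [14, 17], Liu and Wang [15] treat processes controlled by a fractional Brownian motion (fBm). They prove a CLT for $H>1/4$ and a biased CLT for $H=1/4$. For $H<1/4$ they identify only the leading bias, of order $n^{-2H}$. They need $p\ge3$ or $p=2$ when $H>1/4$, and $p\ge5$ or $p\in\{2,4\}$ otherwise. Their hypothesis is a Taylor expansion in the increment of one fBm. For nonlinear Volterra and heat equations, the second-order term is instead an iterated stochastic convolution.
* For the heat equation with multiplicative Riesz noise of order $\alpha$, Chong [6] proves a CLT for even $C^4$ test functions when $\alpha<1$, that is, $H>1/4$. He announces a biased CLT for $\alpha=1$, which includes space-time white noise; we know of no published proof. He leaves $\alpha\in(1,2)$ open, conjecturing that the CLT fails and that the rate changes.
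* For multiplicative space-time white noise, laws of large numbers are proved in [11, 13, 18]. The CLTs of [4, 8] concern additive noise.

**What is new.** We determine every term of the error down to and including the Gaussian fluctuation, for all $H<1/2$. The known transition at $H=1/4$ is the first in a sequence at $1/4,1/8,1/12,\dots$.

We consider scalar equations with smooth coefficients, and functions of single increments. Our results therefore do not contain the general controlled processes of [15] or the multipower variations of [6].

**Method.** We use the martingales $E[u(t',x)\mid\mathcal F_t]$, as in [19], and apply Itô's formula to solutions of a backward heat equation, as in the option price expansions [1, 3]. The new step is a class of remainders that is closed under this operation, with estimates uniform over all scales. As in perturbative renormalization, each remainder either contracts as the scale grows or produces a local counterterm.

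## 2. Results

### Setting

On a filtered probability space satisfying the usual conditions, let $W$ be a Gaussian noise on $\mathbb R^d$, white in time, with spatial covariance
$$\langle h,h'\rangle=\iint h(y)h'(y')\,\Lambda(dy,dy').$$
Let $\mathcal H$ be the associated Hilbert space, and let $\Gamma_t(y)=(2\pi t)^{-d/2}e^{-|y|^2/2t}$. We consider
$$u(t,x)=u^0(t,x)+\int_0^t\!\!\int G_{t-s}(x-y)\,\sigma(u(s,y))\,W(ds,dy),\qquad X_t=u(t,0),\tag{2.1}$$
for $t\in[0,1]$, in three cases.

| Case | $\Lambda(dy,dy')$ | $G_t$ | $H$ |
|---|---|---|---|
| (V) Volterra | $dy\,dy'$, $d=1$ | $c\,t^{H-1/2}\Gamma_t$ | any value in $(0,\frac12)$ |
| (W) white noise | $\delta(y-y')\,dy\,dy'$, $d=1$ | $c\,\Gamma_t$ | $\frac14$ |
| (R) Riesz noise | $\lvert y-y'\rvert^{-\alpha}dy\,dy'$, $0<\alpha<2\wedge d$ | $c\,\Gamma_t$ | $\frac12-\frac\alpha4$ |

Put $G_t=0$ for $t\le0$ and $g_r=G_r-G_{r-1}$. The constant $c>0$ can be absorbed into $\sigma$, so we fix it by $\int_0^\infty|g_r|_{\mathcal H}^2\,dr=1$.

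Let $\mathscr C$ denote the smooth functions, of one or two variables, all of whose derivatives have polynomial growth. We assume that $\sigma\in\mathscr C$ is globally Lipschitz. The initial data are $\mathcal F_0$-measurable, $X_0$ has all moments, and the following holds for every $q$, where $\|\cdot\|_q$ is the $L^q(\Omega)$ norm.

* In (V), $u^0(t,x)=x_0(t)$ is continuous, is $C^1$ for $t>0$, and satisfies $\|x_0'(t)\|_q\le C_qt^{H-1}$.
* In (W) and (R), $u^0(t,\cdot)=\Gamma_t*u_0$, where $\|u_0(x)-u_0(x')\|_q\le C_qe^{C_q(|x|+|x'|)}|x-x'|^{2H}$.

In (V), $W$ is a single Brownian motion and (2.1) reads
$$X_t=x_0(t)+\int_0^tc(t-s)^{H-1/2}\sigma(X_s)\,dW_s.$$
This includes fBm, through the Mandelbrot–Van Ness representation.

The usual Picard iteration (see [10]), with exponential weights, gives a unique solution with $\|u(t,x)\|_q\le C_qe^{C_q|x|}$. It is continuous in $L^q$, and $X$ has a continuous version whose supremum has all moments.

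Call $\varphi(x,y)$ **admissible** if one of the following holds.

1. $\varphi\in\mathscr C$. In this case put $\delta=1$.
2. $\varphi$ vanishes for $x$ outside a compact subset of $\{\sigma\ne0\}$, all $\partial_x^i\varphi$ exist and are continuous, and for some $\delta\in(0,1]$ and all $i\ge0$,
$$|\partial_x^i\varphi(x,y)-\partial_x^i\varphi(x,y')|\le C_i|y-y'|^\delta(1+|y|+|y'|)^{C_i}.$$

With $N$ standard normal and $0<v\le1$, define
$$P_{i,b}(x,m,v)=\partial_m^b\,E\big[(\partial_x^i\varphi)(x,m+\sigma(x)\sqrt vN)\big],\qquad \bar P_{i,b}(x)=P_{i,b}(x,0,1).$$
Let $(\gamma_k)$ be standard fractional Gaussian noise of index $H$, and put
$$S_\varphi(x)^2=\sum_{k\in\mathbb Z}\operatorname{Cov}\big(\varphi(x,\sigma(x)\gamma_0),\varphi(x,\sigma(x)\gamma_k)\big).$$
We write $\Rightarrow$ for stable convergence in $D[0,1]$, and $W'$ for a Brownian motion independent of the original space.

### Main theorem

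**Theorem 1.** Let $L=\lfloor1/(2H)\rfloor$. There are operators
$$B_0\varphi=\bar P_{0,0},\qquad B_\ell\varphi=\sum_{i,b:\ b\equiv\ell\ (\mathrm{mod}\ 2)}a_{\ell,i,b}\,\bar P_{i,b}\quad(1\le\ell\le L)$$
such that, for every admissible $\varphi$,
$$\sqrt n\left(\frac1n\sum_{1\le k\le nt}\varphi\Big(X_{\frac kn},\,n^H\big(X_{\frac kn}-X_{\frac{k-1}n}\big)\Big)-\sum_{\ell=0}^Ln^{-\ell H}\int_0^tB_\ell\varphi(X_s)\,ds\right)\Rightarrow\int_0^tS_\varphi(X_s)\,dW'_s.$$
The sums defining $B_\ell$ are finite. Each $a_{\ell,i,b}$ is a polynomial in $\sigma,\sigma',\sigma'',\dots$ whose coefficients depend only on $G$ and $\Lambda$.

Formula (7.1) below computes the $B_\ell$ recursively. Put $c_p=E|N|^p$ and $\varsigma_p^2=\sum_k\operatorname{Cov}(|\gamma_0|^p,|\gamma_k|^p)$.

**Corollary 2.** Let $p>0$, let $O$ be an open interval, and let $F\in C^\infty(O)$. Unless $p$ is an even integer, assume that $\sigma F'\neq0$ on $O$. There are $\beta_i\in C^\infty(O)$, independent of the initial data and with $\beta_0=c_p|\sigma F'|^p$, such that on the event that $X$ stays in $O$,
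$$\sqrt n\left(n^{pH-1}\sum_{1\le k\le nt}\big|F(X_{\frac kn})-F(X_{\frac{k-1}n})\big|^p-\sum_{0\le i\le\frac1{4H}}n^{-2iH}\int_0^t\beta_i(X_s)\,ds\right)\Rightarrow\varsigma_p\int_0^t|\sigma F'|^p(X_s)\,dW'_s.$$
The same holds for every continuous weak solution of
$$X_t=x_0+\int_0^tc(t-s)^{H-1/2}\big(\mu(X_s)\,ds+\sigma(X_s)\,dW_s\big),\qquad x_0\in O,\tag{2.2}$$
assuming only that, on $O$, $\sigma$ is smooth and nonvanishing and $\mu$ is Borel and locally bounded. The $\beta_i$ do not depend on $\mu$.

**Theorem 3.**

(a) If $\sigma\equiv1$, then $B_\ell\varphi=\bar P_{\ell,\ell}/(2^\ell\ell!)$. In particular, no term of Theorem 1 can be omitted in general.

(b) In cases (V) and (W), $B_\ell(y^2)=0$ for all $1\le\ell\le L$.

(c) Let $H\le1/4$ and $F(x)=x$. With the constants $A_0,\dots,A_3$ given in (7.3),
$$\beta_1=\tfrac12pc_p|\sigma|^p\Big\{\big[A_0+(p-2)A_1+(p-2)(p-4)A_2\big]\sigma'^2+(p-2)A_3\,\sigma\sigma''\Big\}.$$
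In (V) and (W), $A_0=0$ and $A_3>0$. In (R) with $1\le\alpha<2$, $A_0<0$.

### Consequences

**Chong's conjecture.** In case (R) with $1<\alpha<2$,
$$n^{1-\alpha/2}\Big(n^{2H-1}\sum_{k=1}^n(X_{\frac kn}-X_{\frac{k-1}n})^2-\int_0^1\sigma^2(X_s)\,ds\Big)\to A_0\int_0^1(\sigma\sigma')^2(X_s)\,ds$$
in probability. Unless $\sigma\sigma'(X)$ vanishes identically, the uncorrected CLT therefore fails, and the exact rate is $n^{1-\alpha/2}$. For $\sigma(x)=x$, the bias $\beta_1$ is nonzero for all but at most two values of $p$.

**The critical case.** For $H=1/4$ we obtain a CLT with a bias, as announced in [6]. For $p=2$ the bias vanishes for white noise. It does not vanish for Riesz noise with $\alpha=1$ and $d\ge2$.

**KPZ.** Let $\partial_tu=\frac12\partial_x^2u+u\dot W$ with space-time white noise and a continuous $u_0>0$ as above, for instance a constant or the exponential of a Brownian motion. Then $u>0$ by [16], and $c^{-2}=\sqrt{2/\pi}$. So $h_t=\log u(t,0)$ satisfies
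$$\sqrt n\Big(\sum_{1\le k\le nt}(h_{k/n}-h_{(k-1)/n})^4-\frac{6t}\pi\Big)\Rightarrow\beta_1t+\frac2\pi\varsigma_4W'_t.$$
Here $\beta_1$ is a universal constant. Indeed, $u$ and $\lambda u$ give the same statistic for $\lambda>0$, so $\int_0^t\beta_1(\lambda X_s)\,ds=\int_0^t\beta_1(X_s)\,ds$. Divide by $t$ and let $t\to0$.

**Rough volatility.** Equation (2.2) includes the rough Heston variance, on the event that it stays positive. By Theorem 3(b), its quadratic variation satisfies a CLT without bias for every $H$.

Let $\Sigma_n=\sum_k|F(X_{k/n})-F(X_{(k-1)/n})|^p$ and $\hat H_n=p^{-1}\big(1-\log_2(\Sigma_{2n}/\Sigma_n)\big)$, and assume $\sigma F'\ne0$ on $O$. For $p=2$ and $F(x)=x$ we get $\hat H_n-H=O_P(n^{-1/2})$. For general $p$ and $F$, when $H<1/4$,
$$n^{2H}(\hat H_n-H)\to\frac{1-4^{-H}}{p\log2}\,\frac{\int_0^1\beta_1(X_s)\,ds}{\int_0^1\beta_0(X_s)\,ds}\quad\text{in probability.}$$

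**Functions of fBm.** For $\sigma\equiv1$ and $\phi=|\cdot|^p$, Theorem 3(a) and (6.1) give
$$\beta_1=-\tfrac{c_p}8\phi''(F')F''^2+\tfrac{(p-2)c_p}{24}\phi'(F')F'''.$$
This is the bias found in [15], now for all $p>0$ when $F'\ne0$.

## 3. The forward field

Put $\varepsilon=n^{-H}$, $\tilde u(t,y)=u(t/n,y/\sqrt n)$ and $\tilde X_t=X_{t/n}$. By scaling, $\tilde u$ solves (2.1) on $[0,n]$ with coefficient $\varepsilon\sigma$ and a noise of the same law. We keep the names $W$ and $\mathcal F_t$ for the rescaled noise and filtration, and write $\sigma_t=\sigma(\tilde u(t,\cdot))$.

Fix an integer $T\in[1,n]$. The letter $r=T-t$ denotes the remaining time. Constants in $\lesssim$ may depend on the data and on the exponents $q$ and $J$, but not on $n$, $T$, or any time or space variable. For $0\le s\le r\le T$ define
$$U_r(s,y)=E[\tilde u(T-s,y)\mid\mathcal F_{T-r}],\qquad\theta_r=U_r(0,0),$$
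$$Y_T=\varepsilon^{-1}(\tilde X_T-\tilde X_{T-1}),\qquad M_r=E[Y_T\mid\mathcal F_{T-r}],\qquad v_r=\int_0^r|g_s|^2_{\mathcal H}\,ds.$$

A **leg** is a triple $\zeta=(s,y,\pm)$. It is called even or odd according to its sign. Put
$$\xi_r(s,y,+)=\frac{U_r(s,y)+U_r(s,-y)-2U_r(0,0)}{2\varepsilon},\qquad\xi_r(s,y,-)=\frac{U_r(s,y)-U_r(s,-y)}{2\varepsilon}.$$
Define kernels $h_r^\zeta$ by the same formulas, with $U_r(s,y)/\varepsilon$ replaced by $G_{r-s}(y-\cdot)$. In the forward time $t$,
$$d\theta=\varepsilon\langle G_r\sigma_t,dW_t\rangle,\quad dM=\langle g_r\sigma_t,dW_t\rangle,\quad d\xi(\zeta)=\langle h_r^\zeta\sigma_t,dW_t\rangle,\quad dv=-|g_r|_{\mathcal H}^2\,dt.\tag{3.1}$$
Moreover,
$$\tilde u(T-r,y)=\theta_r+\varepsilon\xi_r(r,y,+)+\varepsilon\xi_r(r,y,-).\tag{3.2}$$

We use the weights $e_r(y)=\exp(|y|/\sqrt r)$ and
$$w_{r,J}(s,y,+)=\frac{s+|y|^2}r\,e_r(y)^J,\qquad w_{r,J}(s,y,-)=\Big(\frac{s+|y|^2}r\Big)^{1/2}e_r(y)^J.$$
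Let $[h]_{r,J}$ be the $\mathcal H$-norm of $|h|e_r^J$. Since $\Lambda\ge0$, Minkowski's inequality shows that $\|f(y)\|_q\le Ce_r(y)^J$ implies $\big\||hf|_{\mathcal H}\big\|_q\le C[h]_{r,J}$ for $q\ge2$. Finally put
$$\mathfrak m(r)=\min(r^H,r^{H-1}),\qquad\chi(r)=\begin{cases}1,&r\le1,\\(1-1/r)^{H-1/2},&r>1.\end{cases}$$

**Lemma 4.** For every $J$, and every leg $\zeta$ with time $s<r$,
$$[h_r^\zeta]_{r,J}\lesssim(r-s)^{H-1/2}w_{r,J}(\zeta),\qquad[G_r]_{r,J}\lesssim r^{H-1/2},\qquad[g_r]_{r,J}\lesssim\chi(r)r^{-1/2}\mathfrak m(r).$$
For every $q$ there is $J$ such that, for $s\le r\le T$,
$$\|\xi_r(\zeta)\|_q\lesssim r^Hw_{r,J}(\zeta),\qquad\|\theta_r\|_q\lesssim1,\qquad\|M_r\|_q\lesssim(1\vee r)^{H-1}.$$
Also $v_r\asymp r^{2H}$ for $r\le1$, and $1-v_r\lesssim r^{2H-2}$ for $r\ge1$.

*Proof.* Let $\partial$ be a space-time derivative of order $k$, where a time derivative counts $1$ and a space derivative counts $1/2$. For $t\le r$ we have $e_r(z)\le e_r(y)e_t(z-y)$. Translation invariance and scaling therefore give
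$$[\partial G_t(y-\cdot)]_{r,J}\lesssim t^{H-1/2-k}e_r(y)^J,\qquad0<t\le r.\tag{3.3}$$
We have
$$U_r(s,y)=\tilde u^0(T-s,y)+\varepsilon\int_0^{T-r}\langle G_{T-s-t}(y-\cdot)\sigma_t,dW_t\rangle.$$
We claim that for $k\in\{1/2,1\}$ and $s<r$,
$$\|\partial U_r(s,y)\|_q\lesssim\varepsilon(r-s)^{H-k}e_r(y)^J.\tag{3.4}$$
For the stochastic integral, use the Burkholder–Davis–Gundy (BDG) inequality, the bound $\|\sigma_t(z)\|_q\lesssim e_n(z)^J$, and (3.3) with $n$ in place of $r$. The resulting integral $\int_{r-s}^\infty t^{2H-1-2k}dt$ converges because $H<1/2$, and $e_n\le e_r$.

The initial term contributes at most $C\varepsilon(T-s)^{H-k}e_n(y)^J$. In (V) this is the assumption on $x_0$. In (W) and (R) it follows from $\int\partial\Gamma_t=0$ and the Hölder assumption on $u_0$. This proves (3.4).

To bound $\xi_r(\zeta)$ and $h_r^\zeta$, first pass from $(s,\pm y)$ to $(0,\pm y)$ by integrating the time derivative. Here we use
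$$r^H-(r-s)^H\le r^H\,\frac sr,\qquad(r-s)^{H-1/2}-r^{H-1/2}\le(r-s)^{H-1/2}\,\frac sr.$$
Then apply Taylor's formula in $y$ at $s=0$. An odd leg gains a factor $|y|/\sqrt r$. For an even leg the linear terms cancel, and the gain is $|y|^2/r$.

For $r>1$ we have $g_r=-h_r^{(1,0,+)}$ and $M_r=-\xi_r(1,0,+)$. For $r\le1$ we have $g_r=G_r$. The remaining claims follow. ∎

By (3.1), (3.2) and Lemma 4, after enlarging $J$,
$$\|\tilde u(T-r,y)-\theta_r\|_q+\|\theta_r-\tilde X_T\|_q\lesssim\varepsilon r^He_r(y)^J.\tag{3.5}$$

## 4. Expansion of a single increment

Fix $\kappa$ with
$$\tfrac12<\kappa<\min\{1-H,\ (L+1)H\}.$$
Then $LH<\kappa<H+\frac12$. For $\ell\ge1$, let $\omega_\ell(r)=r^H$ for $r\le1$ and $\omega_\ell(r)=r^{\ell H-\kappa}$ for $r\ge1$. We often use that $\varepsilon r^H\le1$ for $r\le n$.

### Coefficients

For admissible $\varphi$, the functions $P_{i,b}$ are smooth for $v>0$, and $\bar P_{i,b}\in\mathscr C$. They satisfy
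$$\partial_vP_{i,b}=\tfrac12\sigma^2P_{i,b+2},\qquad\partial_xP_{i,b}=P_{i+1,b}+\sigma\sigma'vP_{i,b+2},\tag{4.1}$$
$$|P_{i,b}|\le Cv^{-(b-\delta)_+/2}(1+|x|+|m|)^C.\tag{4.2}$$
For $\varphi\in\mathscr C$, (4.2) is immediate. In the second admissible case, differentiate the Gaussian density and use that its derivatives have integral zero.

A **coefficient** of index $b$ is a function $\psi(x,m,v)$ of one of the following two types, where $a$ is a polynomial in $\sigma$ and its derivatives. Each type has a nonincreasing size function $\lambda_\psi$.

* *Flat:* $\psi=a\bar P_{i,b}$, with $\lambda_\psi\equiv1$.
* *Centred:* $\psi=aP^\circ_{i,b}$, where $P^\circ_{i,b}=P_{i,b}-\bar P_{i,b}$. Here $\lambda_\psi(r)=r^{-bH}$ for $r\le1$ and $\lambda_\psi(r)=r^{H-1}$ for $r\ge1$.

Write $\psi_r=\psi(\theta_r,M_r,v_r)$. Lemma 4 and (4.2), with the mean value theorem when $r\ge1$, give $\|\psi_r\|_q\lesssim\lambda_\psi(r)$. Every coefficient satisfies $\partial_v\psi=\frac12\sigma^2\partial_m^2\psi$. Coefficients also have the following closure property.

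**(C)** At $v=v_r$, each of $\partial_x\psi$ and $\mathfrak m(r)\partial_m\psi$ is a finite sum of products $f(r)\psi'$. Here $\psi'$ is a coefficient, $f$ is deterministic, and $|f|\lambda_{\psi'}\lesssim\lambda_\psi$. The derivative $\partial_x$ preserves the parity of the index, and $\partial_m$ changes it.

For flat $\psi$ this follows from (4.1) at $v=1$. For centred $\psi$ it follows from Lemma 4 and the identities
$$\partial_mP^\circ_{i,b}=P^\circ_{i,b+1}+\bar P_{i,b+1},\qquad\partial_xP^\circ_{i,b}=P^\circ_{i+1,b}+\sigma\sigma'\big(vP^\circ_{i,b+2}+(v-1)\bar P_{i,b+2}\big).$$

### Terms and sources

A tuple $\boldsymbol\zeta=(\zeta_1,\dots,\zeta_j)$ of legs is **balanced** if it contains an even number of odd legs. Put
$$|\psi,\boldsymbol\zeta|_{r,J}=\lambda_\psi(r)\,r^{jH}\prod_{i=1}^jw_{r,J}(\zeta_i).$$
A **term** of degree $j\ge0$ is a process
$$D_r=\psi_r\int\prod_{i=1}^j\xi_r(\zeta_i)\,\nu_r(d\boldsymbol\zeta),\qquad\text{with size}\quad|D|_{r,J}=\int|\psi,\boldsymbol\zeta|_{r,J}\,|\nu_r|(d\boldsymbol\zeta).$$
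Here $(\nu_r)_{r>0}$ is a measurable family of deterministic signed measures, finite after weighting and independent of $n$ and $T$. The measure $\nu_r$ is carried by balanced tuples whose times are at most $r$. For $j=0$ it is a number. By Lemma 4, for each $q$ there is $J$ with $\|D_r\|_q\lesssim|D|_{r,J}$.

A **source of order** $\ell\ge1$ is a term whose degree $j$ and index $b$ satisfy $j\le\ell$ and $b+j\equiv\ell\pmod2$, and such that for every $J$,
$$|D|_{r,J}\lesssim\chi(r)^2\,\frac{\omega_\ell(r)}r\qquad(r>0).\tag{4.3}$$

For $0\le s<r$ put $K(s,r)=r^{-1/2}\big(\chi(r)+(1-s/r)^{H-1/2}\big)$.

**Lemma 5.** Let $\psi$ have index $b$, and let $\boldsymbol\zeta$ be a balanced $j$-tuple with times at most $s$. On $s<r\le T$, the process $\Pi_r=\psi_r\prod_i\xi_r(\zeta_i)$ satisfies
$$d\Pi=\langle I_r,dW_t\rangle+\Big(\sum_{k=0}^L\varepsilon^kD_r^{(k)}+\mathcal E_r\Big)dt.$$
With $K=K(s,r)$ and some $J$,
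$$\|I_r\|_2\lesssim K|\psi,\boldsymbol\zeta|_{r,J},\qquad\|\mathcal E_r\|_2\lesssim(\varepsilon r^H)^{L+1}K^2|\psi,\boldsymbol\zeta|_{r,J}.$$
Each $D^{(k)}$ is a finite sum of terms $D'$, with coefficients from a finite list determined by $\psi$ and $j$. These terms have the following properties.

1. For every $J$ there is $J'$ with $|D'|_{r,J}\lesssim r^{kH}K^2|\psi,\boldsymbol\zeta|_{r,J'}$ for all $r>s$.
2. The degree and index satisfy $j'\le j+k$ and $b'+j'\equiv b+j+k\pmod2$.
3. If $k=0$, then $j'<j$. In particular $D^{(0)}=0$ when $j=0$.

*Proof.* Apply Itô's formula in the variables $\theta,M,\xi(\zeta_1),\dots,\xi(\zeta_j),v$, using (3.1).

Consider the effect of differentiating in one martingale variable and multiplying by the norm $[\cdot]_{r,J}$ of its kernel. By (C) and Lemma 4, and after enlarging $J$, this multiplies $|\psi,\boldsymbol\zeta|_{r,J}$ by at most a constant times

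* $\varepsilon r^H\cdot r^{-1/2}$ for $\theta$;
* $\chi(r)r^{-1/2}$ for $M$;
* $r^{-H}(r-s)^{H-1/2}$ for a leg.

The first factor is at most $\varepsilon r^HK$, and the other two are at most $K$. This gives the bound on $I_r$.

Each second-order Itô term contains a bracket
$$\iint h(y)h'(y')\,\sigma(\tilde u(t,y))\,\sigma(\tilde u(t,y'))\,\Lambda(dy,dy'),$$
where $h,h'$ are two of the kernels. Substitute (3.2), and Taylor expand the product of the two values of $\sigma$ about $(\theta_r,\theta_r)$, to total degree $L$.

A monomial of degree $i$ contributes a factor $\varepsilon^i$, a polynomial in $\sigma$ and its derivatives at $\theta_r$, and $i$ new legs of the form $(r,y,\pm)$ or $(r,y',\pm)$. These legs are integrated against the deterministic measure $h(y)h'(y')\Lambda(dy,dy')$. Since $w_{r,J}(r,y,\pm)\lesssim e_r(y)^{J+1}$, their weights are absorbed by the kernel norms. Each new leg therefore costs $\varepsilon r^H$.

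Group the resulting expressions by their total power $k$ of $\varepsilon$. Put those with $k>L$, and the Taylor remainder, into $\mathcal E$. The remainder is bounded by (3.5) and the polynomial growth of the derivatives of $\sigma$. This proves the bound on $\mathcal E$ and property 1.

Next we check balance. The kernels $G_r$ and $g_r$ are even functions, $h_r^\zeta$ has the parity of $\zeta$, and $y\mapsto\xi_r(r,y,\pm)$ has parity $\pm$. The measure $\Lambda$ is invariant under $(y,y')\mapsto(-y,-y')$. So an expression vanishes identically unless the number of odd legs removed and the number created have the same parity. We discard the vanishing expressions, and the others are balanced.

Each of the two derivatives changes the parity of exactly one of $k$, the index and the degree. Each new leg increases both $k$ and the degree by one. This proves property 2.

If $k=0$, there is no derivative in $\theta$ and no new leg. Either a leg was differentiated, which lowers the degree, or the expression is $\frac12\sigma(\theta_r)^2|g_r|_{\mathcal H}^2\,\partial_m^2\psi\prod_i\xi_r(\zeta_i)$. The latter cancels the contribution of $\partial_v\psi\,dv$. This proves property 3. ∎

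Call a random variable **negligible** if it is a finite sum of variables of the following kinds.

* **(N1)** $\int_0^T\langle I_{T-t},dW_t\rangle$ with $\|I_r\|_2\lesssim\varepsilon\chi(r)r^{-1/2}\omega_1(r)$.
* **(N2)** $\varepsilon^\ell\Phi_T$, where $0\le\ell\le L$ and $\Phi$ is a term evaluated at $r=T$, with $\|\Phi_T\|_2\lesssim T^{\ell H-\kappa}$.
* **(N3)** A variable with $L^2$ norm $\lesssim\varepsilon^{L+1}T^{(L+1)H-\kappa}$.

Two bounds will place errors in these classes:
$$\varepsilon^\ell\omega_\ell\le\varepsilon\omega_1\ \text{ on }(0,n],\qquad\varepsilon^\ell\int_0^T\chi(r)^2\omega_\ell(r)\frac{dr}r\lesssim\varepsilon^{L+1}T^{(L+1)H-\kappa}\ \text{ for }\ell>L.\tag{4.4}$$

**Lemma 6.** Let $D$ be a source of order $\ell\le L$, with degree $j$ and coefficient $\psi$. Then
$$\varepsilon^\ell\int_0^TD_r\,dr=\varepsilon^\ell c_D\,\psi(\tilde X_T)+\sum_{D'}\varepsilon^{\ell'}\int_0^TD_r'\,dr+\text{negligible}.$$
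The first term is present only when $j=0$ and $\psi$ is flat, and then $c_D=\int_0^\infty\nu_r\,dr$. The sum is finite. Each $D'$ is a source of order $\ell'\le L$ and degree $j'$, with either $\ell'>\ell$, or $\ell'=\ell$ and $j'<j$.

*Proof. Case 1: $j\ge1$, or $\psi$ is centred.* The key estimate is the contraction
$$|\psi,\boldsymbol\zeta|_{r,J}\le\varrho(s,r)\,|\psi,\boldsymbol\zeta|_{s,J},\qquad\varrho(s,r)=\Big(\frac{1\vee s}{1\vee r}\Big)^{1-\ell H},\qquad0<s\le r.\tag{4.5}$$
If $j\ge1$, a balanced tuple contains an even leg or two odd legs. Hence $\prod w_{r,J}\le(s/r)\prod w_{s,J}$, and the ratio of the two sizes is at most $(s/r)^{1-jH}\le\varrho(s,r)$. If $j=0$, (4.5) follows from the formula for $\lambda_\psi$ and $\ell\ge1$.

We also need, for $i=0,1,2$,
$$\int_0^r\varrho(s,r)K(s,r)^i\chi(s)^2\omega_\ell(s)\frac{ds}s\lesssim\big(\chi(r)r^{-1/2}\big)^i\omega_\ell(r).\tag{4.6}$$
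Take $i=0$ first. For $r\le1$ the left side is $r^H/H$. For $r>1$ it equals
$$r^{\ell H-1}\Big(\frac1H+\int_1^r\chi(s)^2s^{-\kappa}ds\Big)\lesssim r^{\ell H-\kappa},$$
because $\kappa<1$.

For $i=1,2$, the range $s\le r/2$ reduces to the case $i=0$. For $s>r/2$ we have $\omega_\ell(s)/s\lesssim\omega_\ell(r)/r$, so it suffices to show
$$\frac1r\int_{r/2}^r(1-s/r)^{i(H-1/2)}\chi(s)^2\,ds\lesssim\chi(r)^i.$$
Since $i(H-\frac12)>-1$, this is clear unless $1<r<4$. In that range it follows from the beta integral
$$\int_1^r(r-s)^{i(H-1/2)}(s-1)^{2H-1}ds=C(r-1)^{i(H-1/2)+2H}.$$

Now use Lemma 5 to write $\Pi_s$ as $\Pi_T$ plus integrals over $s<r\le T$, and integrate this identity against $\nu_s(d\boldsymbol\zeta)\,ds$. The left side becomes $\int_0^TD_s\,ds$. The stochastic Fubini theorem applies by (4.3), (4.5) and the bound $\int_s^TK(s,r)^2dr\lesssim1+\log(T/s)$.

Multiply by $\varepsilon^\ell$, exchange the order of integration, and use (4.3), (4.5) and (4.6).

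* The contribution of $\Pi_T$ is of kind (N2), by the case $i=0$.
* The stochastic integral is of kind (N1), by the case $i=1$ and (4.4).
* Each $D^{(k)}$ gives sources of order $\ell+k$, by the case $i=2$, the inequality $r^{kH}\omega_\ell\le\omega_{\ell+k}$, and property 2. For $k=0$ their degree is less than $j$.
* The sources of order greater than $L$, and the contribution of $\mathcal E$, are of kind (N3), by (4.4).

*Case 2: $j=0$ and $\psi$ is flat.* Since $\ell H<\kappa$, the tail $\bar\nu_r=\int_r^\infty\nu_s\,ds$ is well defined and $|\bar\nu_r|\lesssim(1\vee r)^{\ell H-\kappa}$. Integration by parts in forward time gives
$$\int_0^T\psi_r\nu_r\,dr=\bar\nu_0\,\psi(\tilde X_T)-\bar\nu_T\psi_T-\int_{t=0}^T\bar\nu_{T-t}\,d\psi.$$
After multiplication by $\varepsilon^\ell$, the second term is of kind (N2).

Apply Lemma 5 to $d\psi$ with $s=0$. Note that $K(0,r)\le2\chi(r)r^{-1/2}$ and
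$$r^{kH}(1\vee r)^{\ell H-\kappa}\le\omega_{\ell+k}(r)\qquad(k\ge1,\ \ell\ge0).\tag{4.7}$$
The stochastic integral comes only from $d\theta$, which carries a factor $\varepsilon r^H$. It is therefore of kind (N1). Since $D^{(0)}=0$, the drift consists of sources of order greater than $\ell$ and of variables of kind (N3). ∎

**Proposition 7.** There are operators $B_\ell$ of the form stated in Theorem 1 such that
$$\varphi(\tilde X_T,Y_T)=\sum_{\ell=0}^L\varepsilon^\ell B_\ell\varphi(\tilde X_T)+\int_0^T\langle Q_t^T,dW_t\rangle+\mathcal R_T,$$
where $\mathcal R_T$ is negligible and $Q^T_{T-r}=P_{0,1}(\theta_r,M_r,v_r)\,g_r\,\sigma_{T-r}$. For every $q$,
$$\|Q^T_{T-r}\|_q\lesssim\mathfrak q(r):=\chi(r)r^{-1/2}\min(r^{\delta H},r^{H-1}).\tag{4.8}$$

*Proof.* The bound (4.8) follows from (4.2) and Lemma 4.

Apply Lemma 5 with $j=0$, $s=0$ and $\psi=P^\circ_{0,0}$, whose size is $(1\vee r)^{H-1}\le(1\vee r)^{-\kappa}$. By continuity, $\psi_r\to\varphi(\tilde X_T,Y_T)-B_0\varphi(\tilde X_T)$ as $r\to0$.

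The initial value $\psi_T$ is of kind (N2). The $dM$ integral is the integral of $Q^T$. By (4.7) with $\ell=0$, the $d\theta$ integral is of kind (N1), and the drift consists of sources of orders $1,\dots,L$ and of variables of kind (N3). These bounds also show that all the integrals converge at $r=0$.

Apply Lemma 6 repeatedly. Each application raises the order, or keeps the order and lowers the degree. Since $0\le j\le\ell\le L$, the procedure ends after finitely many steps.

Define $B_\ell\varphi$ as the sum of the functions $c_D\psi$ produced at order $\ell$. They come from sources of degree zero, so their index satisfies $b\equiv\ell\pmod2$. All measures in the construction depend only on $G$ and $\Lambda$. ∎

## 5. Proof of Theorem 1

### Step 1: Summing the expansion

Suppose that predictable integrands satisfy $\|I^k_{k-r}\|_2\le f(r)$. Split the $k$th integral below into the intervals $[k-i,k-i+1]$. For fixed $i$, the pieces are martingale differences in $k$. Doob's inequality then gives, for any deterministic signs $s_k$,
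$$\Big\|\max_{m\le n}\Big|\sum_{k\le m}s_k\int_0^k\langle I^k_t,dW_t\rangle\Big|\Big\|_2\le2\sqrt n\sum_{i=1}^n\|f\|_{L^2(i-1,i)}.\tag{5.1}$$

For the integrands $Q^k$ the right side is $O(\sqrt n)$, because $\|\mathfrak q\|_{L^2(i-1,i)}\lesssim i^{H-3/2}$. For (N1) it is at most $C\sqrt n\,\varepsilon\sum_{i\le n}i^{H-\kappa-1/2}\lesssim n^{1-\kappa}$. At $T=k$, variables of kinds (N2) and (N3) have norm $O(k^{-\kappa})$. Therefore
$$\Big\|\max_{m\le n}\Big|\sum_{k\le m}s_k\mathcal R_k\Big|\Big\|_2\lesssim n^{1-\kappa}=o(\sqrt n).\tag{5.2}$$

### Step 2: Riemann sums

We claim that for every $a\in\mathscr C$,
$$\Big\|\sup_{t\le1}\Big|\frac1n\sum_{1\le k\le nt}a(X_{k/n})-\int_0^ta(X_s)\,ds\Big|\Big\|_2\lesssim n^{-\kappa}.\tag{5.3}$$
Put $a_k=a(\tilde X_k)$ and $\mathrm{Alt}_n(a)=\big\|\max_{m\le n}|\sum_{k=1}^m(-1)^ka_k|\big\|_2$. We have
$$2\sum_{k=1}^m(-1)^ka_k=\sum_{k=1}^m(-1)^k(a_k-a_{k-1})-a_0+(-1)^ma_m,$$
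$$a_k-a_{k-1}=-\sum_{i=1}^L\frac{(-\varepsilon)^i}{i!}a^{(i)}(\tilde X_k)Y_k^i+O_{L^2}(\varepsilon^{L+1}).$$
Apply Proposition 7 to the functions $a^{(i)}(x)y^i$, and use (5.1) and (5.2) with $s_k=(-1)^k$. Both $\varepsilon\sqrt n$ and $n\varepsilon^{L+1}$ are at most $n^{1-\kappa}$. Hence
$$\mathrm{Alt}_n(a)\lesssim n^{1-\kappa}+\varepsilon\sum_{\tilde a}\mathrm{Alt}_n(\tilde a),$$
where $\tilde a$ runs over a finite subset of $\mathscr C$ that does not depend on $n$. Iterate $L+1$ times and then use the trivial bound $\mathrm{Alt}_n\lesssim n$. This gives $\mathrm{Alt}_n(a)\lesssim n^{1-\kappa}$.

At multiples of $1/n$, the Riemann sums of meshes $1/n$ and $1/(2n)$ differ by an alternating sum divided by $2n$. The maximal difference therefore has $L^2$ norm $O(n^{-\kappa})$. Summing over the meshes $2^{-i}/n$ proves (5.3) at multiples of $1/n$. Other times add an error $O(1/n)$.

By Proposition 7, (5.2) and (5.3), it remains to prove
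$$n^{-1/2}\sum_{k\le nt}\int_0^k\langle Q^k_s,dW_s\rangle\Rightarrow\int_0^tS_\varphi(X_s)\,dW_s'.$$

### Step 3: Reduction to one martingale

Put $Q_t=\sum_{t<k\le n}Q_t^k$ and $\mathcal N_t=\int_0^t\langle Q_s,dW_s\rangle$. For integers $m\le n$, BDG and (4.8) give
$$\Big\|\mathcal N_m-\sum_{k\le m}\int_0^k\langle Q^k_s,dW_s\rangle\Big\|_q\lesssim\sum_{i\le n}\Big(\int_i^\infty\mathfrak q(r)^2dr\Big)^{1/2}\lesssim n^H.$$
The maximum over $m$ has $L^q$ norm $O(n^{H+1/q})$, which is $o(\sqrt n)$ for large $q$. Since the limit is continuous, it suffices to prove the convergence for $n^{-1/2}\mathcal N_{nt}$.

### Step 4: Freezing the coefficient

Extend the rescaled noise independently to negative times, and define
$$\gamma_t^k=\int_{-\infty}^t\langle g_{k-s},dW_s\rangle,\qquad\hat Q_t^k(x)=\sigma(x)P_{0,1}(x,\sigma(x)\gamma_t^k,v_{k-t})\,g_{k-t},\qquad\hat Q_t(x)=\sum_{k>t}\hat Q_t^k(x).$$
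By (4.2),
$$|\hat Q^k_{k-r}(x)|_{\mathcal H}\lesssim\mathfrak q(r)\big(1+|x|+|\gamma^k_{k-r}|\big)^C.\tag{5.4}$$

Fix $r>0$. Take $T=k\in[\sqrt n,n]$ and $t=k-r$, and let $n\to\infty$. By (3.5), both $\theta_r-\tilde X_t$ and $g_r(\sigma_t-\sigma(\tilde X_t))$ tend to zero in every $L^q$, uniformly in $k$.

The same holds for $M_r-\sigma(\tilde X_t)\gamma_t^k$. Indeed, for fixed $R>r\vee1$, both $M_R$ and $\gamma^k_{k-R}$ are $O(R^{H-1})$ in $L^q$. By BDG and (3.5),
$$M_r-M_R=\sigma(\tilde X_{k-R})(\gamma^k_t-\gamma^k_{k-R})+O_R(\varepsilon),\qquad\tilde X_{k-R}-\tilde X_t=O_R(\varepsilon).$$
Let $n\to\infty$ and then $R\to\infty$.

It follows that $\|Q_t^k-\hat Q_t^k(\tilde X_t)\|_2\to0$ uniformly in such $k$. The norms $\|\mathfrak q\|_{L^2(i-1,i)}$ are summable. So Minkowski's inequality, (4.8), (5.4) and dominated convergence give
$$\frac1n\int_0^nE|Q_t-\hat Q_t(\tilde X_t)|_{\mathcal H}^2\,dt\to0.\tag{5.5}$$

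### Step 5: The brackets

The law of $\hat Q(x)$ does not depend on $n$. As a functional of the noise, $\hat Q(x)$ is stationary and ergodic under integer time shifts.

The variables $\gamma_k^k$ are the unit increments of an $H$-self-similar Gaussian process with stationary increments, so they form standard fractional Gaussian noise. Itô's formula and (4.1) give
$$\varphi(x,\sigma(x)\gamma_k^k)-B_0\varphi(x)=\int_{-\infty}^k\langle\hat Q_t^k(x),dW_t\rangle.$$
By the Itô isometry, stationarity and (5.4), the series defining $S_\varphi(x)^2$ converges absolutely and equals $\int_0^1E|\hat Q_t(x)|^2_{\mathcal H}\,dt$. Since $\operatorname{Var}\gamma_t^k=1-v_{k-t}$, we also have
$$\int_0^1E\hat Q_t(x)\,dt=\sigma(x)\bar P_{0,1}(x)\int_0^\infty g_r\,dr=0.$$
The last equality holds because $\int_0^Rg_r\,dr=\int_{R-1}^RG_r\,dr\to0$ in $\mathcal H$.

The mean ergodic theorem now gives the limits of the time averages of $|\hat Q_t(x)|^2_{\mathcal H}$ and $\hat Q_t(x)$ for each fixed $x$. By (5.4) and dominated convergence, for each $R$,
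$$\lim_{\eta\to0}\int_0^1E\sup_{|x|,|x'|\le R,\ |x-x'|\le\eta}|\hat Q_t(x)-\hat Q_t(x')|^2_{\mathcal H}\,dt=0.$$
We may therefore approximate the continuous path $X$ by step functions with values in a finite grid. Together with (5.5), this gives, in probability and for each $t$,
$$\int_0^t|Q_{ns}|^2_{\mathcal H}\,ds\to\int_0^tS_\varphi(X_s)^2\,ds,\qquad\Big|\int_0^tQ_{ns}\,ds\Big|_{\mathcal H}\to0.\tag{5.6}$$

Return to the original noise and filtration. Then
$$\mathcal M^n_t:=n^{-1/2}\mathcal N_{nt}=\int_0^t\langle\iota_nQ_{ns},dW_s\rangle,$$
where $\iota_n$ is the isometry of $\mathcal H$ given by normalized spatial dilation. For a bounded martingale $\mathcal L$, the Kunita–Watanabe decomposition gives
$$\langle\mathcal M^n,\mathcal L\rangle_t=\int_0^t\langle\iota_nQ_{ns},l_s\rangle\,ds$$
for some $l\in L^2(\Omega\times[0,1];\mathcal H)$ not depending on $n$. Approximating $l$ by step processes and using (5.6), we see that this tends to zero in probability.

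We now use Jacod's theorem [12, Theorem 2.1]. It states that if continuous martingales $\mathcal M^n$ starting at $0$ satisfy $\langle\mathcal M^n\rangle_t\to\int_0^tS_s^2\,ds$ and $\langle\mathcal M^n,\mathcal L\rangle_t\to0$ in probability, for every $t$ and every bounded martingale $\mathcal L$, then $\mathcal M^n\Rightarrow\int_0^\cdot S_s\,dW'_s$. This completes the proof. ∎

## 6. Proof of Corollary 2

It suffices to work on the event that $X$ stays in a compact interval $I\subset O$. Choose $\eta\in C_c^\infty(O)$ equal to $1$ near $I$. The function
$$\Psi(x,z)=\Big|\int_0^1F'(x-\tau z)\,d\tau\Big|^p$$
is smooth on $\{x,x-z\in O\}$, and the functions
$$\varphi_i(x,y)=\frac1{i!}\,\eta(x)\,\partial_z^i\Psi(x,0)\,|y|^py^i$$
are admissible. On our event, Taylor's formula gives
$$\varepsilon^{-p}|F(\tilde X_k)-F(\tilde X_{k-1})|^p=\sum_{i=0}^L\varepsilon^i\varphi_i(\tilde X_k,Y_k)+O\big(\varepsilon^{L+1}|Y_k|^{p+L+1}\big).$$

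Apply Theorem 1 to each $\varphi_i$, and recall that $\varepsilon^{L+1}=o(n^{-1/2})$. Only $\varphi_0$ contributes to the Gaussian limit. The coefficient of $\varepsilon^\ell$ is
$$\sum_{i=0}^\ell B_{\ell-i}\varphi_i.\tag{6.1}$$
On $I$ it does not depend on $\eta$. Since $\varphi_i$ has parity $(-1)^i$ in $y$, its functions $\bar P_{\cdot,b}$ vanish unless $b\equiv i\pmod2$. So (6.1) vanishes for odd $\ell$. For even $\ell$ it defines $\beta_{\ell/2}$.

For (2.2), take $I$ containing $x_0$ in its interior, and let $\tau$ be the exit time from $I$. Choose a Lipschitz $\hat\sigma\in\mathscr C$ equal to $\sigma$ near $I$. By Girsanov's theorem,
$$\hat W_t=W_t+\int_0^{t\wedge\tau}(\mu/\sigma)(X_s)\,ds$$
is a Brownian motion under an equivalent measure $\hat P$.

Let $\hat X$ solve the driftless equation with coefficient $\hat\sigma$ and noise $\hat W$. The bounded function $f(t)=\hat E[|X_t-\hat X_t|^2\mathbf 1_{t\le\tau}]$ satisfies $f(t)\le C\int_0^t(t-s)^{2H-1}f(s)\,ds$, so it vanishes. Thus $X=\hat X$ up to time $\tau$. Stable convergence is preserved under an equivalent change of measure and under restriction to an event, so the result for $\hat X$ gives the result for $X$. ∎

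## 7. Proof of Theorem 3

Take a constant initial condition $x$ and a polynomial $\varphi$. For fixed $T$, Picard iteration and Taylor's formula expand $\tilde u$ in powers of $\varepsilon$, in every $L^q$. Write $[\varepsilon^\ell]$ for the coefficient of $\varepsilon^\ell$.

Take expectations in Proposition 7. At $r=T$ we have $\theta_T=x$, $M_T=0$ and $\xi_T=0$. So the variables $\Phi_T$ in (N2) are deterministic, do not depend on $\varepsilon$, and tend to $0$ as $T\to\infty$. For fixed $T$, the variables (N3) are $O(\varepsilon^{L+1})$. Hence, for $\ell\le L$,
$$B_\ell\varphi(x)=\lim_{T\to\infty}[\varepsilon^\ell]\Big(E\varphi(\tilde X_T,Y_T)-\sum_{i<\ell}\varepsilon^iE\,B_i\varphi(\tilde X_T)\Big).\tag{7.1}$$
The functionals $\varphi\mapsto\bar P_{i,b}(x)$ are linearly independent on polynomials. So (7.1) determines the $a_{\ell,i,b}$, and hence $B_\ell$ on all admissible functions.

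Let $V_T=\int_0^T|G_r|_{\mathcal H}^2\,dr$, which is a constant times $T^{2H}$.

**(a)** If $\sigma\equiv1$, the pair $(\tilde X_T,Y_T)$ is Gaussian and
$$E\varphi(\tilde X_T,Y_T)=\exp\big(\tfrac12\varepsilon^2V_T\partial_x^2+\varepsilon C_T\partial_x\partial_y+\tfrac12v_T\partial_y^2\big)\varphi(x,0),$$
where $C_T=\frac12(v_T+V_T-V_{T-1})=\frac12+O(T^{2H-1})$.

Replacing $(C_T,v_T)$ by $(\frac12,1)$ changes the coefficient of $\varepsilon^\ell$ by $O(T^{(\ell+1)H-1})=o(1)$. After this replacement the expression equals $\sum_i\varepsilon^iE\bar P_{i,i}(\tilde X_T)/(2^ii!)$. Induction in (7.1) proves (a).

**(b)** In (V) and (W), the Itô isometry and spatial homogeneity give
$$EY_T^2=\int_0^T|g_r|_{\mathcal H}^2\,E\sigma^2(\tilde X_{T-r})\,dr.$$
By scaling, $[\varepsilon^\ell]E\sigma^2(\tilde X_t)$ is a constant times $t^{\ell H}$. For $1\le\ell\le L$,
$$\Big|\int_0^T|g_r|_{\mathcal H}^2(T-r)^{\ell H}dr-T^{\ell H}\Big|\le T^{\ell H-1}\int_0^\infty r|g_r|_{\mathcal H}^2\,dr\to0.\tag{7.2}$$
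Since $B_0(y^2)=\sigma^2$, induction in (7.1) proves (b).

**(c)** We work on $[0,T]\times\mathbb R^d$. Let $g$ stand for $(t,y)\mapsto g_{T-t}(y)$. Write $(h,h')=\int_0^T\langle h_t,h_t'\rangle\,dt$, and write $W(h)$ for the Itô integral. For $z=(t,y)$ let $G^z(t',y')=G_{t-t'}(y-y')$. Define
$$Z(z)=W(G^z),\qquad Z_2(z)=W(G^zZ),$$
$$\rho(z)=(G^z,g),\qquad\rho_2(z)=(G^z\rho,g),\qquad\pi(h)=(gh,g).$$
With $\sigma,\sigma',\sigma''$ evaluated at $x$,
$$Y_T=\sigma\Big[W(g)+\varepsilon\sigma'W(gZ)+\varepsilon^2W\big(g(\sigma'^2Z_2+\tfrac12\sigma\sigma''Z^2)\big)\Big]+O(\varepsilon^3).$$

We use the Cameron–Martin formula in the following form. If the shift $W(h)\mapsto W(h)+\lambda(h,g)$ turns the expectation of a Wiener polynomial $\Xi$ into $\sum_kd_k\lambda^k$, then
$$E[\Xi\,\phi(W(g))]=\sum_kd_k\,E\phi^{(k)}(W(g))$$
for every polynomial $\phi$. Under this shift, the expectations of $W(gZ_2)$, $W(gZ^2)$ and $W(gZ)^2$ become, respectively,
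$$\lambda^3\pi(\rho_2),\qquad\lambda\pi(EZ^2)+\lambda^3\pi(\rho^2),\qquad E(gZ,gZ)+\lambda^2E\big(W(g\rho)+\pi(Z)\big)^2+\lambda^4\pi(\rho)^2.$$

Let $f(y)$ be an even polynomial, and put $f_k=\sigma^kEf^{(k)}(\sigma W(g))$. We obtain
$$\begin{aligned}2[\varepsilon^2]Ef(Y_T)={}&\sigma\sigma''\big[\pi(EZ^2)f_2+\pi(\rho^2)f_4\big]\\&+\sigma'^2\Big[E(gZ,gZ)f_2+\big(2\pi(\rho_2)+E(W(g\rho)+\pi(Z))^2\big)f_4+\pi(\rho)^2f_6\Big].\end{aligned}$$
We have $|\rho|\le V_T^{1/2}$, $|\rho_2|\lesssim V_T$ and $(|g|,|g|)\lesssim1$, so all coefficients here are $O(T^{2H})$. Since $1-v_T=O(T^{2H-2})$, we may replace $W(g)$ by $N$ in $f_k$ at a cost $o(1)$. From now on $f_k=\sigma^k\bar P_{0,k}$.

By parity, $B_1f=0$. Also
$$2[\varepsilon^2]EB_0f(\tilde X_T)=V_T\big[(\sigma\sigma''+\sigma'^2)f_2+\sigma'^2f_4\big],$$
and $\pi(EZ^2)-V_T\to0$ by (7.2). Therefore (7.1) gives
$$B_2f=\tfrac12\sigma'^2(A_0f_2+A_1f_4+A_2f_6)+\tfrac12\sigma\sigma''A_3f_4,$$
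where, as $T\to\infty$,
$$\begin{aligned}A_0&=\lim\big[E(gZ,gZ)-V_T\big],&A_1&=\lim\big[2\pi(\rho_2)+E(W(g\rho)+\pi(Z))^2-V_T\big],\\A_2&=\lim\pi(\rho)^2,&A_3&=\lim\pi(\rho^2).\end{aligned}\tag{7.3}$$
Each limit exists, because (7.1) converges for all choices of $\sigma'(x)$, $\sigma''(x)$, $f_2$, $f_4$ and $f_6$.

For $f=|y|^p$, the heat equation in (4.1) gives
$$f_2=pc_p|\sigma|^p,\qquad f_4=(p-2)f_2,\qquad f_6=(p-4)f_4.$$
This yields the formula for $\beta_1$. It remains to determine the signs.

In (V) and (W), $E(gZ,gZ)=\pi(EZ^2)$, so $A_0=0$. In these cases $\pi(\rho^2)$ is the integral of $\rho^2$ against a positive measure that charges every neighbourhood of $(T,0)$. As $T\to\infty$,
$$\rho(T-s,y)\to\int_s^\infty\langle G_{r-s}(y-\cdot),g_r\rangle\,dr.$$
This limit is continuous in $(s,y)$ and equals $\lim C_T=\frac12$ at the origin. Fatou's lemma gives $A_3>0$.

In (R), $E[Z(t,y)Z(t,y')]=V_t-\frac12\mathcal D_t(y-y')$, where
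$$\mathcal D_t(z)=\int_0^t|G_r(z-\cdot)-G_r|^2_{\mathcal H}\,dr.$$
By (3.3), scaling and rotation invariance, $\mathcal D_t(z)$ increases to $c_*|z|^{2-\alpha}$ as $t\to\infty$, with $0<c_*<\infty$. We have $|y-y'|^{2-\alpha}\lesssim r^{2H}e_r(y)e_r(y')$ and $\int_0^\infty r^{2H}[g_r]_{r,1}^2\,dr<\infty$. So (7.2) and dominated convergence give
$$A_0=-\frac{c_*}2\int_0^\infty\!\!\iint g_r(y)g_r(y')\,|y-y'|^{2-2\alpha}\,dy\,dy'\,dr.$$
For $1\le\alpha<2$ we have $0\le2\alpha-2<2\le d$, so the kernel $|y-y'|^{2-2\alpha}$ is nonnegative definite. The inner integral is therefore nonnegative for all $r$. It is strictly positive for $r<1$, where $g_r=G_r>0$. Hence $A_0<0$. ∎
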